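\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The critical bias of the Hamiltonicity game is $n/(\ln n+\Theta(1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Maker wins the $(1:b)$ Hamiltonicity game on $K_n$ whenever $b\le n/(\ln n+C)$, where $C$ is an absolute constant, and that she can do so in $n+O(n/\ln n)$ moves. We also prove that Breaker wins when $b\ge n/(\ln n+1+\gamma-o(1))$, where $\gamma$ is Euler's constant. Hence the critical bias is $n/\ln n-\Theta(n/\ln^2n)$. The same estimate follows for the connectivity and perfect matching games.
\end{abstract}

\section{Introduction}

In each round of the $(1:b)$ Maker--Breaker game on $K_n$, Breaker claims $b$ free edges and then Maker claims one. In the Hamiltonicity game Maker wins if her graph contains a Hamilton cycle. The \emph{critical bias} $b^*(n)$ is the largest $b$ for which she has a winning strategy.

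\paragraph{Previous results.}
Chv\'atal and Erd\H os \cite{CE} showed that Breaker can isolate a vertex if $b\ge(1+o(1))n/\ln n$. Their strategy uses about $b/2$ disjoint stars of size about $n$, and needs $n/b\le\ln n-\ln\ln n+O(1)$. Gebauer and Szab\'o \cite{GS} showed that Maker achieves connectivity, and any fixed minimum degree, if $b\le(\ln n-\ln\ln n-O(1))n/\ln^2n$.

Krivelevich \cite{K} proved that Maker builds a Hamilton cycle in $O(n)$ moves if $b\le(1-30/\ln^{1/4}n)\,n/\ln n$. The best previous result we know of is due to Br\"ustle, Clusiau, Narayan, Ndiaye, Reed and Seamone \cite{B}: for some constant $C$, Maker wins within $n+Cn/\sqrt{\ln n}$ moves if
\[
b\le \frac n{\ln n}-\frac{Cn}{\ln^{3/2}n}.
\]
So $n/b^*(n)-\ln n$ was known to lie between $-\ln\ln n-O(1)$ and $O(\sqrt{\ln n})$.

\paragraph{New results.}
We show that this quantity lies between two positive constants.

\begin{theorem}\label{maker}
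There is an absolute constant $C$ such that, for all large $n$ and all $b\le n/(\ln n+C)$, Maker can build a Hamilton cycle in the $(1:b)$ game on $K_n$ within $n+Cn/\ln n$ moves.
\end{theorem}

\begin{theorem}\label{breaker}
Fix an integer $d\ge1$ and $\varepsilon>0$, and let $\gamma=0.577\ldots$ be Euler's constant. If $n$ is large and $b\ge n/(\ln n+\gamma+d-1-\varepsilon)$, then Breaker can ensure that Maker's final graph has a vertex of degree less than $d$.
\end{theorem}

Applying Theorem~\ref{breaker} with $d=2$ and $d=1$ gives the following.

\begin{corollary}
We have $\ln n+1+\gamma-o(1)\le n/b^*(n)\le\ln n+O(1)$. In particular,
\[
b^*(n)=\frac n{\ln n}-\Theta\Big(\frac n{\ln^2n}\Big).
\]
The displayed estimate also holds for the critical biases of the connectivity game and, for even $n$, the perfect matching game.
\end{corollary}

This determines the sign and the order of the second term. We do not determine its constant.

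The excess number of moves in Theorem~\ref{maker} also has optimal order when $b=\Theta(n/\ln n)$, because Breaker can delay Maker's win for $n+b/2$ moves, by Mikala\v cki and Stojakovi\'c \cite[Theorem 1.5]{MS}.

A random graph becomes Hamiltonian at about $\frac n2(\ln n+\ln\ln n)$ edges \cite{KS}. The ``random graph intuition'' therefore predicts $n/b^*=\ln n+\ln\ln n+O(1)$. Theorem~\ref{maker} shows that this prediction fails in the second term.

\paragraph{Method.}
Maker grows a system of paths. Breaker adds $2b$ to his degree sum in every round, so Maker should attend to two threatened vertices with each edge. Breaker can obstruct this by claiming the edges between the threatened vertices. Our main new tool is a randomized marking process that tells Maker which vertices to attend to. It issues two marks per round on average, and it gives a vertex both its marks by the time its Breaker degree is $b(\ln\ln n+O(1))$. Moreover, the edges claimed while neither end is fully marked form a graph all of whose subgraphs have average degree $O(b)$. This keeps Maker's backlog of marks at $O(b)$. A backlog of that size lets Breaker gain only a further $b(\ln b+O(1))$ edges at a vertex that still needs an edge, for a total of $b(\ln n+O(1))$.

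Several ideas come from earlier work. Danger functions and the backward averaging in Lemma~\ref{danger} are from \cite{GS}. Random strategies combined with P\'osa's rotations \cite{P} are used in \cite{K}. Cutting a path to obtain a new end of low degree appears in \cite{MS}, and a path system attached to a small expander appears in \cite{B}. Breaker's strategy ends with a version of the box game of \cite{CE}.

\paragraph{Parameters.}
Write $V=V(K_n)$ and $u_+=\max(u,0)$. In Sections 2--4 put
\[
\Lambda=10^{12},\qquad K=11\Lambda^2,\qquad \alpha=\frac1{10\Lambda}.
\]
Choose a sufficiently large multiple $M$ of $1000$, then $C$ sufficiently large in terms of $M$, and then $n$ sufficiently large. Set
\[
b=\Big\lfloor\frac n{\ln n+C}\Big\rfloor,\qquad L=\frac nb,\qquad h=\lceil\ln L\rceil+4,\qquad m=Mb,\qquad s=\frac m{1000}.
\]
Thus $\ln n+C\le L\le\ln n+C+1$. Constants in $O(\cdot)$ do not depend on $M$ or $C$. Breaker may claim \emph{at most} $b$ edges per round, which covers all smaller biases. Ties and unspecified choices are resolved by a fixed rule.

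\section{The marking process}

An adversary presents distinct edges of $K_n$ one at a time. He may use everything that has happened so far, and may stop at any time. Each vertex $v$ has a counter $c_v$ and a number $r_v$ of \emph{tickets}, both initially $0$. It is \emph{young} if $r_v\le1$ and $c_v<hb$, and \emph{old} otherwise.

When an edge is presented, we examine its two ends in turn. If the end $v$ is young at that moment, we perform a \emph{step at $v$}. This means that we increase $c_v$ by $1$ and then use a fresh coin to do exactly one of the following.
\begin{itemize}
\item With probability $1/(2b)$, give a ticket to $v$ (a \emph{local} ticket).
\item With probability $1/(2b)$, give a ticket to a vertex $w$ that maximizes $c_w/b-2r_w$ subject to $r_w\le1$ (a \emph{greedy} ticket).
\item Otherwise do nothing.
\end{itemize}
The number of \emph{marks} of $v$ is $\mu_v=r_v$ if $v$ is young, and $\mu_v=2$ if $v$ is old. It never decreases. An edge is \emph{early} if it caused a step at both its ends. Let $e_0(X,Y)$ be the number of ordered pairs $(v,u)\in X\times Y$ such that $vu$ is early.

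\begin{lemma}\label{marks}
Against any adversary, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] For every $N$, during any $N$ consecutive steps $\sum_v\mu_v$ increases by at most $N/b+5b$.
\item[(b)] For all $X,Y\subseteq V$ and all integers $1\le q\le n$,
\[
e_0(X,Y)\le(q+5b)|X|+\frac{7b^2}{q}|Y|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are at most $nhb\le n^2$ steps. Suppose that $\xi_i\in[0,1]$ is determined by the end of step $i$ and, conditionally on everything before the coin of that step, is nonzero with probability at most $1/b$. Let $\bar\xi_i$ be its conditional mean, and put $\xi_i=0$ after the process stops. For $|\lambda|\le1$, the conditional mean of $e^{\lambda(\xi_i-\bar\xi_i)}$ is at most $e^{\lambda^2/b}$. Taking $\lambda=\pm n^{-1/2}$, Markov's inequality shows that, for a fixed interval $I$ of indices,
\begin{equation}\label{conc}
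\Big|\sum_{i\in I}(\xi_i-\bar\xi_i)\Big|\le n^{2/3}
\end{equation}
fails with probability at most $2\exp(h-n^{1/6})$. We use $O(L\ln L)$ such sequences, so we may assume \eqref{conc} for all of them and all $I$. In particular, any $N$ consecutive steps issue at most $N/b+n^{2/3}$ tickets. It therefore suffices to show that $0\le\sum_v(\mu_v-r_v)\le4b$ at all times.

Define the nondecreasing convex function
\[
f(z)=\begin{cases}0&z\le0,\\ e^{z/2}-1&0\le z\le\ln4,\\ 1+z-\ln4&z\ge\ln4.\end{cases}
\]
For $z>0$ we have $f'(z)=\frac12(1+\min(f(z),1))$. By convexity and $f(2)\ge1$,
\begin{align}
f(z)-f(z-2)&\ge\min(f(z),1),\label{f1}\\
f(z+\delta)&\ge(1+\delta)f(z)\qquad\text{if }f(z)\le1,\ \delta\ge0.\label{f2}
\end{align}
For integers $0\le j\le j^*=\lceil L\ln L\rceil$, let
\[
\Phi_j=\sum_{v:\,r_v\le1}f\Big(\frac{c_v}b-2r_v-\frac jL\Big),
\]
and let $P_j$ be the largest value of $\Phi_j$ after any number of steps.

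Fix $j$, and call a state \emph{high} if some term of $\Phi_j$ is at least $1$. Suppose step $i$ is at $v$. Let $\pi_i$ be the minimum of $1$ and the term of $v$ just after $c_v$ is increased. Put $\xi_i=\pi_i$ if a local ticket is issued, $\xi_i=1$ if a greedy ticket is issued, and $\xi_i=0$ otherwise. The increase of $c_v$ raises $\Phi_j$ by at most $(1+\pi_i)/(2b)=\bar\xi_i$. If the step starts in a high state, then by \eqref{f1} the outcome of the coin lowers $\Phi_j$ by at least $\xi_i$.

The initial state is not high. So by \eqref{conc}, $\Phi_j$ never exceeds its value in the most recent non-high state by more than $1/b+n^{2/3}$. In a non-high state we have $\Phi_j\le n$ and, for $j\ge1$, $\Phi_j\le\Phi_{j-1}/(1+1/L)$ by \eqref{f2}. Hence
\[
P_0\le n+2n^{2/3},\qquad P_j\le\frac{P_{j-1}}{1+1/L}+2n^{2/3}.
\]
It follows that
\[
P_{j^*}\le n(1+1/L)^{-j^*}+2(j^*+1)n^{2/3}=(1+o(1))\frac nL\le2b.
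\]
If $\mu_v\ne r_v$, then $r_v\le1$ and $c_v=hb$, so $v$ contributes at least $f(2-1/L)\ge1$ to $\Phi_{j^*}$. Thus at any time there are at most $2b$ such vertices, which proves (a).

(b) For an early edge $e$ with an end $v$, let $\rho(e,v)$ be the number of steps at $v$ after $e$ has been processed. Fix $u\in V$, and let $e_j=uv_j$, $1\le j\le d$, be the early edges at $u$ in order of appearance.

Prepare $n$ independent infinite sequences of coins. Once $e_j$ has been processed, read the coins for steps at $v_j$ successively from the $j$th sequence. All other steps use separate fresh coins. The $v_j$ are distinct and every step reads a new coin, so the law of the process is unchanged.

Let $W_j$ be the position of the second outcome ``local ticket'' in the $j$th sequence. The $W_j$ are independent copies of a sum $W$ of two independent geometric variables of mean $2b$. Hence $\mathbb EW=4b$ and $\mathbb EW^2\le24b^2$. Moreover,
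\[
\rho(e_j,v_j)\le W_j,\qquad\rho(e_j,u)\ge d-j.
\]
For fixed integers $d\le n$ and $q$, the number of $j\le d$ with $W_j>d-j+q$ is a sum of independent indicators. Its mean is at most $\sum_{i\ge0}\Pr(W-q>i)=\mathbb E(W-q)_+$. By Hoeffding's inequality it exceeds its mean by $n^{2/3}$ with probability at most $\exp(-2n^{1/3})$. Take a union bound over $u$, $d$ and $q$. With probability $1-o(1)$, for all $u$ and all integers $|q|\le n+1$,
\begin{equation}\label{resid}
\#\{\text{early }e=uv:\ \rho(e,v)>\rho(e,u)+q\}\le\mathbb E(W-q)_++n^{2/3}.
\end{equation}

Now let $1\le q\le n$, and consider the pairs $(v,u)\in X\times Y$ with $e=vu$ early. Since $(W-q)_+\le W^2/(4q)$, each $u\in Y$ lies in at most $6b^2/q+n^{2/3}\le7b^2/q$ pairs with $\rho(e,v)>\rho(e,u)+q$. Every other pair satisfies $\rho(e,u)>\rho(e,v)-q-1$. By \eqref{resid} applied at $v$, each $v\in X$ lies in at most $4b+q+1+n^{2/3}\le q+5b$ such pairs.
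\end{proof}

\section{Maker's strategy}

Maker's strategy uses randomness only through the marking process. We show that, against any fixed strategy of Breaker, she wins within $n+Cb$ rounds whenever the conclusions of Lemma~\ref{marks} hold. So Breaker has no strategy that always prevents this. The game truncated after $n+Cb$ rounds is a finite game of perfect information, so Maker then has a deterministic winning strategy. From now on we assume the conclusions of Lemma~\ref{marks}.

An edge is \emph{available} if it is not Breaker's. If Maker is told to pass, or to take an edge she already owns, she claims an arbitrary free edge.

The strategy has four stages. Breaker's edges are presented to the marking process during Stage~1 only. Afterwards $c_v$ and $\mu_v$ stay fixed.

Maker maintains a union $F$ of vertex-disjoint paths made of her edges. Initially $F$ consists of $n$ one-vertex paths, and it always has at least $n-m$ vertices. An \emph{end} is a vertex $v$ of $F$ with $d_F(v)\le1$. In Stage~3 some vertices are permanently declared \emph{anchored}. An end that is not anchored is \emph{active}. An active vertex $v$ is \emph{due} if $\mu_v>d_F(v)$. In particular, every old active vertex is due.

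With $d_B$ denoting Breaker's degree, put
\[
x_v=\frac{d_B(v)}b,\qquad y_v=\frac{d_B(v)-c_v}b,\qquad z_v=y_v-\Lambda d_F(v).
\]
We call $z_v$ the \emph{danger} of $v$. The number $by_v$ counts Breaker's edges at $v$ that caused no step at $v$. Thus $z_v\le y_v\le x_v\le y_v+h$, and during Stage~1 young vertices have $y_v=0$.

Let $Z_t$ be the largest danger of an active vertex just after Breaker's move in round $t$, with $Z_t=-\infty$ if no vertex is active. Round $t$ is \emph{urgent} if $Z_t\ge\Lambda$, and \emph{calm} otherwise. At Maker's turn in a calm round, every active vertex has $y_v<2\Lambda$.

\paragraph{Serving a vertex.}
Two ends of different paths are \emph{mergeable} if the edge between them is available. To \emph{merge} them, Maker takes this edge and adds it to $F$.

To \emph{serve} an active vertex $v$, she merges it with some end if possible. Otherwise she makes a \emph{rotation at $v$}, as follows. She orients the paths of $F$ so that $v$ is last on its path. She considers the vertices $w$ that have a successor $w^+\ne v$ and for which $vw$ is available, and chooses one that minimizes $x_{w^+}$. She takes $vw$ and replaces $F$ by $F+vw-ww^+$.

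The result is again a union of disjoint paths, with the same number of paths. The degree $d_F(v)$ rises by one, $d_F(w^+)$ drops by one, and no other degree changes. We say that $w^+$ is \emph{exposed}. The rotation is \emph{ordinary} if $x_v\le L/2$, and \emph{special} otherwise.

\paragraph{The rules.}
In every urgent round Maker serves an active vertex of largest danger. In calm rounds she plays according to the current stage.

\medskip\noindent\textbf{Stage 1.}
She merges two due vertices if possible, and otherwise merges any two ends. If no merge is possible, she passes and the stage ends.

She then lists $V$ path by path, in order along each path, and cuts out $\lfloor n/m\rfloor$ disjoint blocks of $m$ consecutive vertices. Let $S$ be a block minimizing $\sum_{v\in S}x_v$.

\medskip\noindent\textbf{Stage 2.}
A pair of disjoint $s$-element subsets of $S$ is \emph{unjoined} if Maker has no edge between them. She takes a free edge that joins as many unjoined pairs as possible, without adding it to $F$. If there is no unjoined pair, she passes and the stage ends.

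She then deletes from $F$ the vertices of a set $R\subseteq S$ with the following properties.
\begin{itemize}
\item[(R1)] $|R|\ge m-4s$. Maker's graph on $R$ is connected, and in it every $X\subseteq R$ with $|X|\le s$ has at least $7|X|$ neighbours outside $X$.
\item[(R2)] After the deletion there are at most $5s$ active vertices, all of danger less than $\Lambda$.
\end{itemize}

\noindent\textbf{Stage 3.}
She picks an active vertex $v$. If $c_v>9b$, she serves it. Otherwise she takes an available edge $vw$, where $w\in R$ is not yet a private neighbour of any vertex, and declares $w$ a \emph{private neighbour} of $v$. This edge is not added to $F$. A vertex is anchored as soon as it has seven private neighbours. If no vertex is active, she passes and the stage ends.

\medskip\noindent\textbf{Stage 4.}
She keeps $F$ fixed, so no vertex is active, and completes a Hamilton cycle as in Lemma~\ref{stage4}.

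\paragraph{Giving up.}
To avoid circular reasoning, we let Maker give up at her turn in any of these cases.
\begin{itemize}
\item[(G1)] Some active vertex has $x_v>L-C/2$.
\item[(G2)] The round number exceeds $2n$, or exceeds that of the last round of Stage~1 by more than $10^7m$.
\item[(G3)] She cannot follow the rules.
\end{itemize}
All estimates below concern play before she gives up, and the bounds on the lengths of stages also apply to unfinished stages. We will conclude that she never gives up.

First we check that rotations are possible. If $v$ cannot be merged, then Breaker has joined $v$ to the last vertex of every other path. So there are at least $n-m-2-d_B(v)$ choices for $w$, and they have distinct successors. This number is positive by (G1). By (G2), $\sum_ux_u\le4n$. Therefore
\begin{equation}\label{exposed}
x_{w^+}\le\frac{4n}{n-m-2-d_B(v)}\le
\begin{cases}
9&\text{in an ordinary rotation,}\\
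\alpha L&\text{in a special rotation.}
\end{cases}
\end{equation}
In the second case the denominator is at least $(C/2-M-1)b$ by (G1), and $C$ is large. A special rotation can occur only in an urgent round, since it implies
\begin{equation}\label{special}
Z_t\ge L/2-h-\Lambda\ge L/3.
\end{equation}

\section{Proof of Theorem \ref{maker}}

\subsection{The backlog}

Let $g(z)=z_+$ for $z\le\Lambda$, and $g(z)=\Lambda e^{z/\Lambda-1}$ for $z\ge\Lambda$. This function is nondecreasing and convex, and $g(z-\Lambda)\le g(z)/e$ for $z\ge\Lambda$. Define the \emph{backlog}
\[
D=\sum_{v\text{ active}}\Big((\mu_v-d_F(v))_++g(z_v)\Big).
\]
Let $N_t$ be the number of steps in round $t$, and let $\Delta_t$ be the increase of $\sum_v\mu_v$ in that round minus $N_t/b$. After Stage~1 we have $\Delta_t=0$. By Lemma~\ref{marks}(a),
\begin{equation}\label{Delta}
\sum_{t\in J}\Delta_t\le5b\qquad\text{for every interval $J$ of rounds.}
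\end{equation}

\begin{lemma}\label{round}
In a calm round $t$, Breaker's move increases $D$ by at most $\Delta_t+2$. In an urgent round $t$, the two moves together increase $D$ by at most $\Delta_t-g(Z_t)/2$.
\end{lemma}

\begin{proof}
Breaker's move increases $\sum\mu_v$ by $\Delta_t+N_t/b$, and increases $\sum y_v$ by at most $2-N_t/b$. On $(-\infty,Z_t]$ the slope of $g$ is at most $1$ in a calm round, and at most $g(Z_t)/\Lambda$ in an urgent round. In the urgent case $g(Z_t)/\Lambda\ge1$. So his move increases $D$ by at most $\Delta_t+2$ in a calm round, and by at most $\Delta_t+2g(Z_t)/\Lambda$ in an urgent round.

In an urgent round, Maker lowers the term of the served vertex by at least $(1-1/e)g(Z_t)$. Only the term of an exposed vertex can grow. By \eqref{exposed} and \eqref{special}, its new value is at most $2+g(x_{w^+})\le g(Z_t)/100$. Finally, $1-1/e-1/100-2/\Lambda>1/2$.
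\end{proof}

\begin{lemma}\label{backlog}
During Stage 2 there are at most $10\Lambda b$ active vertices. After every round of Stages 1 and 2, before $R$ is deleted, $D\le Kb$. If an interval $J$ of rounds in these stages contains $\operatorname{calm}(J)$ calm rounds, then
\begin{equation}\label{urgent}
\sum_{t\in J\text{ urgent}}g(Z_t)\le4\operatorname{calm}(J)+3Kb.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a set of active vertices at Maker's turn in a calm round of Stage~1. We count the ordered pairs of distinct vertices of $X$ that are not mergeable.
\begin{itemize}
\item Early edges account for at most $11b|X|$ pairs, by Lemma~\ref{marks}(b) with $q=3b$.
\item Breaker's other edges account for at most $2\sum_{v\in X}by_v\le4\Lambda b|X|$ pairs.
\item At most $|X|$ pairs lie on a common path.
\end{itemize}
So $X$ contains a mergeable pair if $|X|\ge5\Lambda b$.

In particular, Stage~1 ends with fewer than $5\Lambda b$ paths. Serving never increases the number of paths, which gives the first assertion. Consequently every calm round of Stage~2 ends with $D\le10\Lambda(\Lambda+2)b$.

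Now consider a calm round of Stage~1. If Maker merges two due vertices, she lowers $D$ by at least $2$. Otherwise fewer than $5\Lambda b$ vertices are due. The other active vertices are young and contribute nothing to $D$, so the round ends with $D\le5\Lambda(\Lambda+2)b$.

By Lemma~\ref{round}, every round $t$ of Stages 1 and 2 therefore either increases $D$ by at most $\Delta_t$, or ends with $D\le10\Lambda(\Lambda+2)b$. Initially $D=0$, so \eqref{Delta} gives $D\le10\Lambda(\Lambda+2)b+5b\le Kb$.

Maker's calm moves in these stages do not increase $D$. Summing Lemma~\ref{round} over $J$ gives
\[
0\le Kb+5b+2\operatorname{calm}(J)-\frac12\sum_{t\in J\text{ urgent}}g(Z_t),
\]
which implies \eqref{urgent}.
\end{proof}

\subsection{The four stages}

\begin{lemma}\label{stage1}
Stage 1 lasts at most $n+O(b)$ rounds.
\end{lemma}

\begin{proof}
There are at most $n-1$ merges and one pass. It suffices to count rotations, all of which occur in urgent rounds. Every calm round except the last reduces the number of paths. So once at most $8Kb$ paths remain, there are $O(b)$ further calm rounds, and by \eqref{urgent} there are $O(b)$ further urgent rounds.

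Fix $\ell=2^i\cdot8Kb<n$ with $i\ge0$. Let $J$ be the interval of rounds of Stage~1 that start with more than $\ell$ and at most $2\ell$ paths. We show that $J$ contains $O(b^2/\ell)$ rotations. Summing over $i$ then proves the lemma.

There are $O(\ell)$ calm rounds in $J$, so by \eqref{urgent},
\begin{equation}\label{scale}
\sum_{t\in J\text{ urgent}}g(Z_t)=O(\ell).
\end{equation}
Each rotation makes at most one new vertex active. Hence the set $Y$ of vertices that are active at some time in $J$ has size $O(\ell)$.

Call a rotation at $v$ in a round $t\in J$ \emph{heavy} if $y_v\ge\ell/(4b)$, and \emph{light} otherwise. A heavy rotation has $Z_t\ge\ell/(8b)$, so $g(Z_t)=\Omega(\ell^2/b^2)$. By \eqref{scale} there are $O(b^2/\ell)$ heavy rotations. Every special rotation is heavy, since $L/2-h\ge L/4\ge\ell/(4b)$.

Consider a light rotation at $v$ in round $t$. Breaker has joined $v$ to at least $\ell$ ends of other paths. At the start of round $t$ at most $Kb$ of these ends were old, because each old end contributes at least $1$ to $D$. At most $b$ of the edges were claimed in round $t$. So at least $\ell-Kb-b\ge\ell/2$ of Breaker's edges $vw$ with $w\in Y$ caused a step at $w$. Fewer than $\ell/4$ of them failed to cause a step at $v$. Hence $v$ has at least $\ell/4$ early edges to $Y$.

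Let $X$ be the set of vertices at which a light rotation is made in $J$. Lemma~\ref{marks}(b) with $q=\ell/8$ gives
\[
\frac\ell4|X|\le\Big(\frac\ell8+5b\Big)|X|+\frac{56b^2}\ell|Y|,
\]
so $|X|=O(b^2/\ell)$. From its first light rotation on, a vertex $v\in X$ has $x_v\ge\ell/(4b)>9$. By \eqref{exposed} it can then be exposed only by a special rotation. Each rotation at $v$ raises $d_F(v)$, and only an exposure lowers it. So the number of light rotations in $J$ is at most $2|X|$ plus the number of special rotations in $J$. This is $O(b^2/\ell)$.
\end{proof}

\begin{lemma}\label{stage2}
Maker can follow Stage 2, it lasts at most $2\cdot10^6m+s$ rounds, and at its end there is a set $R$ satisfying (R1) and (R2).
\end{lemma}

\begin{proof}
When $S$ is chosen, $\sum_{v\in S}x_v\le4n/\lfloor n/m\rfloor\le5m$. By (G2), from then on
\begin{equation}\label{S}
\sum_{v\in S}x_v\le3\cdot10^7m.
\end{equation}
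Since $M$ is large, at most $s^2/4$ of Breaker's edges meet $S$.

Each unjoined pair thus has at least $s^2/2$ free edges between its two sets. By averaging, some free edge joins at least a fraction $s^2/m^2=10^{-6}$ of the unjoined pairs. There are at most $3^m$ pairs, so the stage has at most $2\cdot10^6m$ calm rounds. By \eqref{urgent} it has at most $(8\cdot10^6m+3Kb)/\Lambda\le s$ urgent rounds.

At the end of the stage, let $S'$ be the set of vertices of $S$ all of whose $F$-neighbours $w$ lie in $S$ and satisfy $x_w<\Lambda$. At most two edges of $F$ left $S$ when it was chosen, so at most $s+2$ do now. By \eqref{S}, at most $s/2$ vertices $w\in S$ have $x_w\ge\Lambda$. Hence $|S'|\ge m-3s$.

Let $N(\cdot)$ denote the external neighbourhood in Maker's graph on $S'$. We use the standard device of removing a maximal non-expanding set. Let $Q\subseteq S'$ be a largest set with $|Q|\le2s$ and $|N(Q)|\le7|Q|$. If $|Q|\ge s$, then fewer than $s$ vertices of $S'$ lie outside $Q\cup N(Q)$, since no pair is unjoined. This gives $|S'|<17s$, which is false. So $|Q|<s$.

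Put $R=S'\setminus Q$. A nonempty $X\subseteq R$ with $|X|\le s$ has $|N(X)\cap R|>7|X|$, since otherwise $Q\cup X$ contradicts the choice of $Q$. Hence every component of Maker's graph on $R$ has more than $s$ vertices. No pair is unjoined, so there is only one component. This proves (R1).

Deleting $R$ lowers $d_F(w)$ only for vertices $w\in S\setminus R$ with $x_w<\Lambda$. The last round was calm and $10\Lambda b+4s\le5s$, so (R2) follows.
\end{proof}

\begin{lemma}\label{stage3}
Maker can follow Stage 3, and it lasts fewer than $m$ rounds. At most $37s$ vertices become anchored, each having $x_v\le2\Lambda+9$ at that moment. The sum of $g(Z_t)$ over the urgent rounds of the stage is $O(m)$.
\end{lemma}

\begin{proof}
Suppose the stage has had $u$ urgent rounds so far. Consider the sum of $2-d_F(v)$ over the active vertices with $c_v>9b$. It starts at no more than $10s$, and it grows by at most $1$ in an urgent round. It drops whenever Maker serves a vertex in a calm round, because a vertex $w$ exposed in such a round has $c_w\le bx_w\le9b$. It is unchanged in the remaining rounds. So she has served in at most $10s+u$ calm rounds.

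Consequently at most $15s+2u$ vertices have been active during the stage. Each receives at most seven private neighbours. The number of calm rounds is therefore at most
\[
(10s+u)+7(15s+2u)+1\le116s+15u.
\]
By (R2), the stage starts with $D\le5s(\Lambda+2)$. By Lemma~\ref{round} and \eqref{exposed}, a calm round increases $D$ by at most $2+11=13$. Hence
\[
\frac{\Lambda u}2\le\frac12\sum_{t\text{ urgent}}g(Z_t)\le5s(\Lambda+2)+13(116s+15u).
\]
This gives $u\le11s$ and the bound on $\sum g(Z_t)$. So there are at most $292s<m$ rounds, at most $37s$ vertices that are ever active, and at most $259s$ private neighbours.

A vertex $v$ that is to receive a private neighbour has $x_v=y_v+c_v/b\le2\Lambda+9$, so $d_B(v)\le s$. Since $|R|\ge996s$, a suitable edge is available.
\end{proof}

\begin{lemma}\label{stage4}
In Stage 4 Maker can complete a Hamilton cycle within $2m$ rounds.
\end{lemma}

\begin{proof}
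The paths of $F$ partition $V\setminus R$. Let $A$ be the set of their ends, all of which are anchored, and put $U=R\cup A$. Then $|U|\le2m$. By \eqref{S}, Lemma~\ref{stage3} and (G2), the number of Breaker's edges inside $U$ is always at most
\begin{equation}\label{sparse}
s^2/4+37s(2\Lambda+9)b+10^7mb<s^2/2.
\end{equation}

Let $\Pi$ be the matching on $A$ that pairs the two ends of each nontrivial path of $F$. Let $G$ be the graph on $U$ consisting of $\Pi$ and Maker's current edges inside $U$. By (R1) and the private neighbours, $G$ is connected. Also, for every nonempty $X\subseteq U$ with $|X|\le s$, the number of vertices of $R$ with a neighbour in $X$ is at least
\begin{equation}\label{expand}
7\max(|X\cap R|,|X\cap A|)>3|X|.
\end{equation}

Call a path or cycle in $G$ \emph{admissible} if it contains every edge of $\Pi$ that meets its vertex set. An admissible Hamilton cycle of $G$ gives a Hamilton cycle in Maker's graph, by replacing the edges of $\Pi$ with their paths.

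Let $P$ be a longest admissible path, and fix its first vertex. Suppose that $u_0\ldots u_k$ is admissible, $u_i\in R$, $i\le k-2$ and $u_iu_k\in E(G)$. Then $u_0\ldots u_iu_ku_{k-1}\ldots u_{i+1}$ is also admissible, because no edge of $\Pi$ meets $R$. Let $X$ be the set of last vertices of the paths obtained from $P$ by zero or more such operations.

We claim that every $w\in R$ adjacent to some $v\in X$ lies in $X$ or is a $P$-neighbour of a vertex of $X$. This is P\'osa's argument. Suppose that $w$ is a counterexample, and let $P'$ be one of these paths ending at $v$. By maximality, $w$ lies on $P'$. Every edge deleted on the way from $P$ to $P'$ has an end in $X$, so $w$ has the same neighbours on $P'$ as on $P$. But the successor of $w$ on $P'$ lies in $X$: either it is $v$, or one more operation makes it the last vertex. This contradiction proves the claim.

The claim and \eqref{expand} give $|X|>s$. For each $v\in X$, repeat the argument with $v$ as the fixed first vertex. We find more than $s^2/2$ pairs that are the ends of an admissible path on $V(P)$. By \eqref{sparse} one of these pairs is available. Maker takes it and obtains an admissible cycle on $V(P)$.

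If $V(P)=U$, she has won. Otherwise $G$ has an edge $vw$ with $v\in V(P)$ and $w\notin V(P)$. Delete from the cycle an edge at $v$ that is not in $\Pi$. Append $w$, and then the $\Pi$-partner of $w$ if there is one; this partner is also outside $V(P)$. The result is a longer admissible path. So she wins within $|U|$ rounds.
\end{proof}

Lemmas \ref{stage1}--\ref{stage4} show that Maker does not give up because of (G2) or (G3) before (G1) occurs. If she never gives up, she wins within $n+O(b)+10^7Mb\le n+Cb$ rounds. The next lemma therefore completes the proof of Theorem~\ref{maker}.

\subsection{No active vertex runs out of edges}

\begin{lemma}\label{danger}
Case (G1) never occurs.
\end{lemma}

\begin{proof}
Suppose that it occurs in round $T$. Since $L\ge\ln n+C$ and $h\le\ln L+5$,
\begin{equation}\label{ZT}
Z_T\ge L-C/2-h-\Lambda\ge\ln b+C/2-\Lambda-5.
\end{equation}
So round $T$ is urgent. Round $1$ is calm, so there is a last calm round $t_0<T$. By \eqref{urgent} and Lemma~\ref{stage3}, every run of consecutive completed urgent rounds has length less than $m$. Hence $T-t_0\le m$. At the end of round $t_0$, including the deletion of $R$ if it happens then, every active vertex has danger at most $\Lambda$.

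Let $\sigma$ be the number of special rotations so far. By \eqref{urgent} and Lemma~\ref{stage3}, the sum of $g(Z_t)$ over all completed urgent rounds is $O(n)$. By \eqref{special}, a special rotation has $g(Z_t)\ge n^{1/(3\Lambda)}\ge n^{3\alpha}$. Therefore
\begin{equation}\label{sigma}
\sigma=O(n^{1-3\alpha}).
\end{equation}

For $t_0<t<T$ let $v_t$ be the vertex served in round $t$, and let $v_T$ be an active vertex of danger $Z_T$. Call a round $t\in(t_0,T]$ a \emph{repeat} if there is $t'\in(t,T]$ such that $v_{t'}=v_t$ and this vertex is not exposed in rounds $t,\ldots,t'-1$. List the other rounds of $(t_0,T]$ backwards as
\[
T=t_1>t_2>\dots>t_k,
\]
so that $k\le m$. Put $t_{k+1}=t_0$, and define
\[
a_i=Z_{t_i}\quad(i\le k),\qquad a_{k+1}=\Lambda,\qquad\bar a_i=\frac{a_1+\dots+a_i}i.
\]
We claim that, for $1\le i\le k$,
\begin{equation}\label{avg}
\bar a_i\le a_{i+1}+1+\frac ib+E_i,\qquad\text{where }E_i=\min\Big(1,\frac\sigma i\Big)(\alpha L-a_{i+1})_+.
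\end{equation}

Fix $i$. For each $j\le i$ define a time interval $I_j$. It ends just after Breaker's move in round $t_j$. It begins at the end of round $t_{i+1}$, or just after the last exposure of $v_{t_j}$ before round $t_j$ if that is later. The vertex $v_{t_j}$ is active throughout $I_j$, and its $F$-degree does not decrease during $I_j$. By the definition of a repeat, intervals belonging to the same vertex are disjoint.

At the start of $I_j$, the danger of $v_{t_j}$ is at most $a_{i+1}$ unless it has just been exposed by a special rotation. Indeed, an ordinary exposure leaves it with danger at most $9\le a_{i+1}$. If it has not just been exposed, the bound follows from the definition of $Z_{t_{i+1}}$, or from the bound at the end of round $t_0$ when $i=k$. The exceptional case applies to at most $\min(i,\sigma)$ indices $j$, and there the danger is at most $\alpha L$. So the starting dangers sum to at most $i(a_{i+1}+E_i)$.

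Let $\nu$ be the number of repeats in $(t_{i+1},T]$. In these rounds Breaker claims at most $(i+\nu)b$ edges. At most $\binom i2$ of them have both ends in $\{v_{t_1},\dots,v_{t_i}\}$. So over the intervals $I_j$ he raises the corresponding dangers by at most $i+\nu+\binom i2/b$ in total. On the other hand, each of the $\nu$ repeats $t$ lies in some $I_j$ with $v_{t_j}=v_t$, and Maker's move in it lowers that danger by $\Lambda\ge1$. The final dangers are $a_1,\dots,a_i$. Hence
\[
i\bar a_i\le i(a_{i+1}+E_i)+i+\binom i2\Big/b,
\]
which proves \eqref{avg}.

Since $\bar a_{i+1}=\bar a_i-(\bar a_i-a_{i+1})/(i+1)$, iterating \eqref{avg} gives
\begin{equation}\label{iter}
\bar a_i\ge Z_T-\ln i-\frac ib-\sum_{j<i}\frac{E_j}{j+1}\qquad(1\le i\le k).
\end{equation}

We show that the error terms are negligible. Suppose that some $E_i$ is positive, and take the least such $i$. Then $a_{i+1}+E_i\le\alpha L$. Since $i/b\le M$, inequalities \eqref{avg} and \eqref{iter} give
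\[
Z_T-\ln i-M\le\alpha L+1+M.
\]
By \eqref{ZT} this forces $i\ge n^{1-2\alpha}$. We always have $E_j\le\sigma L/j$. So by \eqref{sigma},
\[
E_k+\sum_{j<k}\frac{E_j}{j+1}=O\Big(\frac{\sigma L}{n^{1-2\alpha}}\Big)=o(1).
\]

Finally, apply \eqref{avg} and \eqref{iter} with $i=k\le Mb$. This gives
\[
Z_T\le\ln b+\ln M+2M+\Lambda+1+o(1),
\]
which contradicts \eqref{ZT} because $C$ is large in terms of $M$.
\end{proof}

\section{Proof of Theorem \ref{breaker}}

In this section the parameters are chosen afresh. Extra edges never harm Breaker, so we may take $b=\lceil n/(\ln n+\gamma+d-1-\varepsilon)\rceil$ and allow him to claim fewer than $b$ edges in a round.

As in \cite{CE}, Breaker first builds a clique untouched by Maker and then plays a box game. The gain comes from building the clique inside a slowly shrinking set, so that its vertices already have large degree when the box game starts.

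\begin{lemma}\label{clique}
Within $n/2$ rounds Breaker can build a clique on $(1-o(1))b$ vertices, each of which has Maker degree $0$ and Breaker degree at least $b\ln(n/b)-o(b)$ at the end of the last of these rounds.
\end{lemma}

\begin{proof}
Put $\ell=\lceil n^{4/5}\rceil$, $\beta=b-4\ell$ and $k_i=n-2\ell i$. Let $r$ be the least index with $k_r\le n\beta/(n+\beta)$, or equivalently with $\beta(1/k_r-1/n)\ge1$. Then $r=O(n^{1/5})$, $k_r=(1-o(1))b$ and $k_{r-1}\le b$. Define
\[
p_i=\beta\Big(\frac1{k_i}-\frac1{k_{i-1}}\Big)\quad(1\le i<r),\qquad p_r=1-\sum_{i<r}p_i.
\]
By the choice of $r$, we have $0<p_r\le\beta(1/k_r-1/k_{r-1})$.

There is a colouring of $E(K_n)$ with colours $1,\dots,r$ having the following property. For all $X,Y\subseteq V$ and all $i$, the number of pairs $(x,y)\in X\times Y$ with $xy$ of colour $i$ is within $3n^{3/2}$ of $p_i|X||Y|$. To see this, colour the edges independently with probabilities $p_i$. Each count has mean within $n$ of $p_i|X||Y|$. By Hoeffding's inequality it deviates from its mean by $2n^{3/2}$ with probability at most $2e^{-4n}$, and there are only $r4^n$ counts.

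Put $U_0=V$. Breaker plays $r$ batches of $\ell$ rounds each. In batch $i$ he claims all free edges of colour $i$ inside $U_{i-1}$. Maker touches at most $2\ell$ vertices during the batch, so afterwards he can choose a set $U_i\subseteq U_{i-1}$ of $k_i$ vertices untouched by her. The batch is long enough, since the number of edges he needs is at most
\[
\frac{p_ik_{i-1}^2}2+O(n^{3/2})\le\ell\beta+\frac{2\ell^2\beta}{k_i}+O(n^{3/2})\le\ell\beta+4\ell^2=\ell b.
\]

Maker has no edge at any $x\in U_r$. So for every $i$, Breaker owns all edges of colour $i$ from $x$ to $U_{i-1}$. In particular $U_r$ is a clique of his. Let $X$ consist of the $\lceil n^{9/10}\rceil$ vertices of $U_r$ with smallest Breaker degree. Their average Breaker degree is at least
\begin{align*}
\sum_{i<r}p_ik_{i-1}-O\Big(\frac{rn^{3/2}}{|X|}\Big)
&=\beta\sum_{i<r}\Big(\frac{k_{i-1}}{k_i}-1\Big)-O(n^{4/5})\\
&\ge\beta\ln\frac n{k_{r-1}}-O(n^{4/5})\ \ge\ b\ln\frac nb-o(b).
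\end{align*}
Thus $U_r\setminus X$ is the required clique.
\end{proof}

Let $k=(1-o(1))b$ be the size of this clique, and write $H_j=1+\frac12+\dots+\frac1j$. The \emph{box} of a clique vertex $v$ is the set of free edges at $v$. The boxes are disjoint. Since $H_k=\ln b+\gamma+o(1)$, each box has size at most
\[
n-b\ln\frac nb+o(b)\le b(\ln b+\gamma+d-1-\varepsilon+o(1))\le\lfloor(b-1)H_k\rfloor+(d-1)b.
\]

Give each box a counter $\tau_v=\lfloor(b-1)H_k\rfloor$. Breaker will discard boxes one at a time. A \emph{regular move} consists of doing the following $b$ times, stopping early if a counter reaches $0$: choose a surviving box with largest counter, lower the counter by $1$, and claim a free edge of that box if there is one.

Breaker starts with a regular move. Write $d_M$ for Maker's degree. Until some counter reaches $0$, he answers each of her moves as follows.
\begin{itemize}
\item If she played in the surviving box of a vertex $v$, and $d_M(v)\le d-1$ still holds, he claims $b$ edges of that box, or all its free edges if there are fewer.
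\item Otherwise he discards one box and makes a regular move. If she played in a surviving box, that is the one he discards.
\end{itemize}
After each of his moves, every surviving box satisfies $d_M(v)\le d-1$ and has at most $\tau_v+(d-1-d_M(v))b$ free edges. The surviving counters always differ by at most $1$.

We claim that before the regular move with $j$ surviving boxes, the average counter is at most $(b-1)H_j$. This holds for $j=k$. If no counter reaches $0$, the move lowers the average by $b/j$. Every counter is at least the average minus $(j-1)/j$, so discarding a box raises the average by at most $1/j$. This proves the claim for $j-1$.

For $j=1$ the bound is $b-1$. So some counter $\tau_v$ reaches $0$, at the latest when one box remains. At that moment at most $(d-1-d_M(v))b$ edges at $v$ are free. From then on Breaker claims $b$ of them per round, so Maker gets at most $d-1-d_M(v)$ of them. Her final degree at $v$ is at most $d-1$. \qed

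\end{document}
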